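\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Equilibria of a stressed solid]{Periodic equilibria of a stressed solid\\ beyond the Griffith wavelength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a global curve of periodic steady states for the Asaro--Tiller--Grinfeld instability of a stressed elastic half-plane. This curve, first computed by Spencer and Meiron, remains smooth until strictly after the Griffith wavelength, which had been proposed as its exact termination point. We also show that at or below the wavelength of linear instability every periodic equilibrium graph is flat, with no assumption of smallness or symmetry. The proofs combine a conservation law with a conformal reformulation suited to analytic global bifurcation.
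\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We construct periodic equilibrium surfaces of large amplitude for a two-dimensional elastic solid that is stressed parallel to its boundary and can rearrange its material. Corrugating such a surface costs surface energy but releases elastic energy, and for long wavelengths the second effect prevails. This is the instability of Asaro and Tiller \cite{AT} and Grinfeld \cite{G}. It roughens strained films, and it has been proposed as a mechanism by which a smooth surface develops cracks.

Let $\gamma$ be the surface tension and $W_0$ the elastic energy density of the flat state, and measure the wavelength $L$ in units of $\gamma/W_0$. Two values of $L$ stand out. The flat surface becomes linearly unstable at $L=\pi/2$. At the \emph{Griffith wavelength} $L=2$, a row of deep parallel cracks releases exactly as much energy as it consumes when it advances.

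Spencer and Meiron \cite{SM} followed numerically the branch of equilibria that bifurcates at $L=\pi/2$. They found that the troughs sharpen, and reported that the branch terminates in a cusp at $L\approx1.81$. Chiu and Gao \cite{CG} had solved the elastic problem explicitly beneath cycloids. Kohlert, Kassner and Misbah \cite{KKM} showed that a cycloid ansatz places the cusp at $L=2$, and their computations with up to fifty modes carried the branch well past $1.81$. They extrapolated an endpoint near $L=2.03$. Since this value drifted towards $2$ as modes were added, they speculated that the exact termination point is the Griffith wavelength \cite[Section 4]{KKM}. (Their wavenumber is $k=\pi/L$, so the proposed value is $k=\pi/2$.)

We prove that this is not the case. There is a $\delta>0$ such that \emph{all equilibria with $L\le 2+\delta$ are uniformly smooth, and the bifurcating branch attains every wavelength in $(\pi/2,\,2+\delta]$}. Moreover, \emph{every equilibrium with $L\le\pi/2$ is flat}. Hence, for $L\le2+\delta$, non-flat equilibria exist if and only if $L>\pi/2$. Throughout, surfaces are graphs. Our $\delta$ is not explicit, and we do not prove that a cusp eventually forms.

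The closest rigorous work concerns energy minimizers for films on a substrate. Their existence and regularity were studied in \cite{BC,FFLM}, in a class that allows cusps and vertical cuts. Fusco and Morini \cite{FM} found the threshold for local minimality of the flat film and gave conditions under which global minimizers have no singularities. An interior ball condition, going back to Chambolle and Larsen \cite{CL}, is important in that theory. We use a one-sided curvature bound of the same kind, but with the exact constant and for all equilibria. We know of no earlier rigorous information on how far the Spencer--Meiron branch extends.

In Section 2 we state the problem and derive a weighted version of the complex $J$-integral of Budiansky and Rice \cite{BR}. We then use the classical method of conformal mapping \cite{M} to reduce the problem to two equations on the circle.

Section 3 contains two a priori estimates. The first shows that the relation between wavelength and slope given by the cycloid ansatz is a lower bound for all true equilibria. The second shows that the slope controls all derivatives. Its proof uses identities of Rellich type, as does the theory of elasticity in Lipschitz domains \cite{DKV}.

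Section 4 is the central step. If slopes became unbounded as $L\to2$, the profiles would converge to a chain of semicircles, possibly separated by cracks. We show that no stress field is compatible with such a limit.

In Section 5 we obtain the global curve from the theory of Dancer, Buffoni and Toland \cite{D,BT}, and in Section 6 we show that it cannot return to a flat state while $L<\pi$. There we use two techniques from the work of Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} on water waves \cite{CSV}: a commutator estimate supplies the Fredholm and compactness properties, and a nodal property prevents the return. No maximum principle is available here, so our nodal property comes instead from the wavelength bound of Section 3. Section 7 lists what remains open, and Appendix A proves the commutator estimate.

\section{The free-boundary problem}

Let $h$ be a smooth $L$-periodic function, and set
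\[
\Omega=\{(X,Y):Y<h(X)\},\qquad \Gamma=\partial\Omega,\qquad \theta=\arctan h'.
\]
The solid occupies $\Omega$ and is isotropic and linearly elastic. We describe its stress by an Airy function $U$, in units of the applied stress. On a traction-free surface the only nonzero stress component is the tangential one, $\Delta U$, and the elastic energy density there is $W_0(\Delta U)^2$. Equilibrium requires that this density plus $\gamma$ times the curvature be constant.

Accordingly, an \emph{equilibrium of period $L$} is a pair $(h,U)$, with $U\in C^\infty(\ol\Omega)$ and $L$-periodic in $X$, such that for some constant $\mu$
\begin{subequations}\label{P}
\begin{align}
&\Delta^2U=0&&\text{in }\Omega,\label{P1}\\
&U=|\nabla U|=0&&\text{on }\Gamma,\label{P2}\\
&D^2U\to e_2\otimes e_2&&\text{uniformly as }Y\to-\infty,\label{P3}\\
&(\Delta U)^2-(\sin\theta)'=\mu&&\text{on }\Gamma.\label{P4}
\end{align}
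\end{subequations}
The period need not be minimal. The problem is invariant under translations and under $X\mapsto-X$. It has the flat solution $h=0$, $U=Y^2/2$, $\mu=1$.

\subsection{Complex potentials and a conservation law}

Write $z=X+iY$ and $u=\Delta U$. The function $u$ is harmonic and periodic, and tends to $1$ as $Y\to-\infty$. Hence it is the real part of a periodic holomorphic function $\Phi=u+iv$ that tends to $1$ exponentially. Since $\partial_{\bar z}(4U_{zz})=u_z=\Phi'/2$, the function
\[
\Psi=4U_{zz}+iY\Phi'
\]
is also periodic and holomorphic. By \eqref{P3} it tends to $-1$, necessarily at an exponential rate. Differentiating $U_z=0$ along $\Gamma$ gives
\begin{equation}\label{bc}
u\,d\bar z=(iY\Phi'-\Psi)\,dz\qquad\text{on }\Gamma .
\end{equation}
We write $\oint$ for the integral over one period of $\Gamma$, from left to right. Integrals in $dX$ without limits are also taken over one period of $\Gamma$.

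\begin{lemma}[Conservation Law]\label{law}
Let $H$ be holomorphic in $\Omega$, smooth up to $\Gamma$ and $L$-periodic, with $H\to1$ as $Y\to-\infty$. Then, for every $Y_0\in\R$,
\begin{align}
\oint\Phi^2H\,dz&=L,\label{I1}\\
4\oint u^2H\,d\bar z&=\oint\ol\Phi^{\,2}H\,d\bar z-2i\oint(Y-Y_0)\Phi^2\,dH+3L.\label{I2}
\end{align}
\end{lemma}

\begin{proof}
Moving the contour down to $Y=-\infty$ gives \eqref{I1}, and also
\[
\oint(\Phi^2+4\Phi\Psi)H\,dz=-3L,\qquad\oint\Phi^2\,dH=0.
\]
We have $4u^2=\ol\Phi^{\,2}-\Phi^2+4\Phi u$ and $d\bar z=dz-2i\,dY$. Therefore \eqref{bc} yields
\[
4u^2\,d\bar z=\ol\Phi^{\,2}\,d\bar z+d(2iY\Phi^2)-(\Phi^2+4\Phi\Psi)\,dz\qquad\text{on }\Gamma.
\]
Multiplying by $H$ and integrating by parts gives \eqref{I2}.
\end{proof}

The choice $H=1$ gives $\int u^2\,dX=L$. Integrating \eqref{P4} then shows that $\mu=1$. Thus every equilibrium satisfies
\begin{equation}\label{eq}
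(\sin\theta)'=u^2-1\qquad\text{on }\Gamma.
\end{equation}
In terms of the arclength $s$, this reads $d\theta/ds=u^2-1$.

\subsection{The reformulation via conformal mapping}

Let $\zeta=\xi+i\eta$ range over the lower half-plane and put $w=e^{-i\zeta}$. We call a $2\pi$-periodic function of $\xi$ \emph{holomorphic} if it is the boundary value of a power series in $w$. We write $[\,\cdot\,]$ for the mean over a period, and $P$ for the Fourier projection onto the modes $e^{-in\xi}$ with $n\ge1$. For non-integer $a>0$, $C^a$ denotes the H\"older space of periodic functions. By Privalov's theorem, $P$ is bounded on $C^a$.

The map $z\mapsto e^{-2\pi iz/L}$ takes $\Omega$ onto a smooth Jordan domain with the origin removed. By the theorems of Riemann and Kellogg, $\Omega$ is therefore the image of the lower half-plane under a conformal map
\[
z=\frac L{2\pi}f(\zeta),\qquad f(\zeta+2\pi)=f(\zeta)+2\pi,
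\]
where $A=f'$ is a smooth, nowhere vanishing function of $w$ in the closed unit disc, equal to $1$ at $w=0$. Since $\Gamma$ is a graph, $\re A>0$. From now on we regard $\theta$ and $\Phi$ also as functions of $\xi$. Then $\theta=\arg A$, so that $[\theta]=0$ and
\begin{equation}\label{A}
A=\exp(2iP\theta).
\end{equation}
Let $y$ be a primitive of $\im A$, and define
\[
K(y,\Phi)=-2i\,\partial_\xi P(y\ol\Phi).
\]
Since $P\ol\Phi=0$, the function $P(y\ol\Phi)$ is the commutator of $P$ and $y$ applied to $\ol\Phi$. In particular, the additive constant in $y$ does not matter. Our new system is
\begin{subequations}\label{S}
\begin{align}
\theta_\xi&=\frac L{2\pi}|A|\big((\re\Phi)^2-\mu\big),\label{S1}\\
A\Phi&=1+K(y,\Phi).\label{S2}
\end{align}
\end{subequations}

\begin{lemma}[Equivalence]\label{equiv}
Every equilibrium satisfies \eqref{S}. Conversely, let $L>0$, let $\theta$ be smooth and real with $[\theta]=0$ and $|\theta|<\pi/2$, and let $\Phi$ be smooth and holomorphic with $[\Phi]=1$. If \eqref{S} holds with $A$ given by \eqref{A}, then $(\theta,\Phi)$ comes from an equilibrium of period $L$.
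\end{lemma}

\begin{proof}
Equation \eqref{S1} is \eqref{P4}. With $y=\im f$, equation \eqref{bc} reads $u\ol A-iy\Phi_\xi=-\Psi A$. Using $2iy_\xi=A-\ol A$ and taking conjugates, we rewrite it as
\begin{equation}\label{RH}
A\Phi+2i(y\ol\Phi)_\xi=-\ol{A(\Phi+2\Psi)}.
\end{equation}
Applying $P$ gives \eqref{S2}.

Conversely, $\re A>0$ in the closed half-plane. A primitive $f$ of $A$ is thus injective, and $Lf/2\pi$ maps the half-plane onto the region $\Omega$ below a smooth $L$-periodic graph. By \eqref{S2}, the left side of \eqref{RH} is the conjugate of a holomorphic function of mean $1$. So \eqref{RH} defines a holomorphic $\Psi$ of mean $-1$, and \eqref{bc} holds.

The form $(\Psi-iY\Phi')\,dz+u\,d\bar z$ is closed in $\Omega$ and vanishes along $\Gamma$. It therefore equals $dG$ with $G=0$ on $\Gamma$. Since $G_{\bar z}=u$ is real, the form $G\,dz+\ol G\,d\bar z$ is closed too, and equals $4\,dU$ with $U$ real and $U=0$ on $\Gamma$. This $U$ satisfies \eqref{P}. It is periodic because $U(X+L,Y)-U(X,Y)$ is affine and vanishes with its gradient on $\Gamma$.
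\end{proof}

We shall use the following estimate, proved in Appendix A. For non-integers $0<b<a$ and holomorphic $\Phi$,
\begin{equation}\label{comm}
\|K(y,\Phi)\|_{C^b}\le C\,\|y\|_{C^{1+a}}\,\|\Phi\|_{L^\infty}.
\end{equation}

\section{A priori estimates}

\subsection{Wavelength and slope}

Consider the complete elliptic integral
\[
B(m)=\int_0^1\sqrt{\frac{1-t^2}{1-m^2t^2}}\;dt,\qquad 0\le m\le1 .
\]
It increases strictly from $B(0)=\pi/4$ to $B(1)=1$. We say that $\theta$ \emph{makes $n$ full oscillations} if there are points $X_0<X_1<\dots<X_{2n}=X_0+L$ at which it takes its minimum and its maximum alternately. This always holds with $n=1$.

\begin{theorem}[Wavelength Bounds]\label{wave}
Every equilibrium of period $L$ satisfies
\begin{equation}\label{slope}
|\sin\theta|\le L/2.
\end{equation}
If it is not flat and $\theta$ makes $n$ full oscillations, then
\begin{equation}\label{lower}
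L\ge 2nB(\sin\rho)>\frac{n\pi}2,\qquad\text{where }\rho=\tfrac12(\max\theta-\min\theta).
\end{equation}
In particular, every equilibrium with $L\le\pi/2$ is flat.
\end{theorem}

\begin{proof}
Let $g=\sin\theta$, so that $g'\ge-1$ by \eqref{eq}. If $g(X)>L/2$ for some $X$, then $g(X+t)+g(X+L-t)>0$ for $0\le t\le L$. The same then holds for $h'$, which is an odd increasing function of $g$. This contradicts $\int h'\,dX=0$. Reflection gives the opposite bound, and \eqref{slope} follows.

To prove \eqref{lower}, take the real part of $\oint(1+\Phi)^2\,dz=4L$:
\[
\int\Big\{(1+u)^2\sec^2\theta-\big(v+(1+u)h'\big)^2\Big\}\,dX=4L.
\]
By \eqref{eq}, $(u^2-1)\,dX=\cos\theta\,d\theta$, and hence $\int u^2\sec^2\theta\,dX=\int\sec^2\theta\,dX$. Substituting $(1+u)^2=2(1+u^2)-(u-1)^2$, we obtain
\begin{equation}\label{rel}
\int(u-1)^2\sec^2\theta\,dX\le4\int h'^2\,dX.
\end{equation}

Let $\theta_+=\max\theta$ and $\theta_-=-\min\theta$, both of which are positive. Set $q_\pm=\tan\theta_\pm$ and
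\[
R(\theta)=4(q_+-\tan\theta)(q_-+\tan\theta)\cos^2\theta\ge0 .
\]
Since $\int h'\,dX=0$, inequality \eqref{rel} is equivalent to
\begin{equation}\label{rel2}
\int\big\{(u-1)^2+R(\theta)\big\}\sec^2\theta\,dX\le4q_+q_-L.
\end{equation}
Let $p_-(\theta)\le p_+(\theta)$ be the roots of $p^2+Rp-R=0$. Each root satisfies $p<1$ and $(1-p)(1+R+p)=1$, so
\[
(u-1)^2+R-p\,(u^2-1)=\frac{((1-p)u-1)^2}{1-p}\ge0.
\]
We use $p_+$ on the $n$ intervals leading from a minimum to a maximum, and $p_-$ on the other $n$. Since $p_+-p_-=\sqrt{R(R+4)}$, it follows from \eqref{rel2} that
\begin{equation}\label{rel3}
4q_+q_-L\ge n\int_{-\theta_-}^{\theta_+}\sqrt{R(R+4)}\,\sec\theta\,d\theta.
\end{equation}

Write $\theta_\pm=\rho\pm\beta$, $\theta=\beta+\phi$, $m=\sin\rho$ and $c=\cos\theta_+\cos\theta_-$. Then
\[
cR=4(m^2-\sin^2\phi),\qquad c(R+4)=4\cos(\phi+\beta)\cos(\phi-\beta),\qquad c\,q_+q_-=m^2-\sin^2\beta.
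\]
Thus \eqref{rel3} implies
\[
m^2L\ge n\int_{-\rho}^{\rho}\sqrt{m^2-\sin^2\phi}\;\sqrt{\frac{\cos(\phi-\beta)}{\cos(\phi+\beta)}}\;d\phi .
\]
The substitution $\phi\mapsto-\phi$ replaces the last factor by its reciprocal. By the inequality of arithmetic and geometric means, the integral is at least
\[
\int_{-\rho}^{\rho}\sqrt{m^2-\sin^2\phi}\;d\phi=2m^2B(m).\qedhere
\]
\end{proof}

\begin{remark}
For the cycloid $A=1-mw$, the solution of \eqref{S2} is $\Phi=(1+mw)/(1-mw)$. Then $(1+\Phi)A=2$, so the square discarded in deriving \eqref{rel} vanishes. The equation $L=2B(m)$ is the approximate branch of \cite[equation (21)]{KKM}.
\end{remark}

\subsection{The slope controls all derivatives}

\begin{theorem}[Uniform Regularity]\label{reg}
Fix $M>0$. Over all equilibria with $\pi/2\le L\le\pi$ and $|h'|\le M$, the functions $\theta$, $A$, $1/A$ and $\Phi$ of $\xi$ are bounded in every $C^a$. Consequently all derivatives of $h$ are uniformly bounded.
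\end{theorem}

\begin{proof}
Constants depend only on $M$, and in the last paragraph on the H\"older exponent. We first show that $u^2\,dX$ cannot concentrate.

Fix $z_0=X_0+iY_0\in\Gamma$, $0<r\le1/2$ and $0<\alpha<1$. Put $z_1=z_0+ir$ and
\[
E(z)=1-e^{-2\pi i(z-z_1)/L},\qquad H=E^{-\alpha}.
\]
The function $E$ takes values in $(-\infty,0]$ only on the vertical rays going up from the points of $z_1+L\Z$. These rays miss $\ol\Omega$. So the principal branch $H$ is admissible in Lemma \ref{law}, and
\[
\big|H-|H|\big|\le\pi\alpha|H|.
\]
On the period $|X-X_0|\le L/2$ of $\Gamma$, $|E|$ is comparable to $|z-z_1|$ and $|E'|\le C$. Also $|Y-Y_0|\le M|X-X_0|\le M|z-z_1|$ there. Hence $|(Y-Y_0)H'|\le C\alpha|H|$.

Let $I=\int|\Phi|^2|H|\,dX$. By \eqref{I1}, both $\oint\Phi^2|H|\,dz$ and $\oint\Phi^2\ol H\,dz$ equal $L+O(\alpha I)$. Taking real parts in \eqref{I1} and \eqref{I2}, we find
\[
\int(u^2-v^2-2uvh')|H|\,dX=L+O(\alpha I),\qquad\int u^2|H|\,dX=L+O(\alpha I).
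\]
Subtract these relations and use $2|uvh'|\le v^2/2+2M^2u^2$. The result is $I\le(1+4M^2)L+C\alpha I$. We fix $\alpha=\alpha(M)$ so small that this gives $I\le C$. Since $|H|\ge C^{-1}$ on $\Gamma$, and $|H|\ge C^{-1}r^{-\alpha}$ where $|X-X_0|\le r$,
\begin{equation}\label{morrey}
\int|\Phi|^2\,dX\le C,\qquad\int_{X_0-r}^{X_0+r}u^2\,dX\le Cr^\alpha.
\end{equation}
By \eqref{eq}, $\theta$ is bounded in $C^\alpha$ as a function of $X$.

Next choose $p>1$ with $p\arctan M<\pi/2$. Then $|A|^p\le C\re(A^p)$ and $[A^p]=1$, so $A$ is bounded in $L^p$. Hence $\xi\mapsto X$ is uniformly H\"older continuous with exponent $1-1/p$. As a function of $\xi$, $\theta$ is therefore bounded in $C^a$ with $a=\alpha(1-1/p)$. By \eqref{A}, so are $A$ and $1/A$. In particular, \eqref{morrey} bounds $\Phi$ in $L^2(d\xi)$. From \eqref{S2}, \eqref{comm} and interpolation,
\[
\|\Phi\|_{C^{a/2}}\le C\big(1+\|\Phi\|_{L^\infty}\big)\le\tfrac12\|\Phi\|_{C^{a/2}}+C\big(1+\|\Phi\|_{L^2}\big).
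\]
Thus $\Phi$ is bounded in $C^{a/2}$.

Finally, suppose that $\theta$ and $\Phi$ are bounded in $C^b$ for some non-integer $b>0$. Then \eqref{S1} bounds $\theta$, $A$ and $1/A$ in $C^{1+b}$. By \eqref{S2} and \eqref{comm}, $\Phi$ is bounded in $C^{b'}$ for every $b'<1+b$. Iteration completes the proof.
\end{proof}

\section{Equilibria near the Griffith wavelength}

The bound \eqref{slope} controls the slope for $L<2$ and degenerates as $L\to2$. We now show that the slope itself does not degenerate.

\begin{theorem}[No Singularity at the Griffith Wavelength]\label{griff}
There exist $\delta\in(0,1)$ and $M>0$ such that every equilibrium with $L\le2+\delta$ satisfies $|h'|\le M$. Consequently all derivatives of $h$, and the surface stress $u$, are bounded uniformly over these equilibria.
\end{theorem}

The proof needs an energy bound that is independent of the slope, and a fact about one particular domain. Double integrals without a stated domain are taken over one period of the solid.

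\begin{lemma}[Energy Bound]\label{energy}
Let $(h,U)$ be an equilibrium with $L\le\pi$, and let $\chi$ be the indicator function of $\{Y<\min h\}$. Then
\[
\iint|D^2U-\chi\,e_2\otimes e_2|^2\le C
\]
for an absolute constant $C$.
\end{lemma}

\begin{proof}
Assume that $\min h=0$, extend $U$ by zero, and set $V=U-\chi Y^2/2$. Then $V$ and $\nabla V$ vanish on $\Gamma$, and $D^2V$ decays exponentially. Integration by parts gives
\[
\iint|D^2V|^2=\iint(\Delta V)^2,\qquad\iint(u-1)\Delta V=0.
\]
Since $u-1=\Delta V-(1-\chi)$ in $\Omega$, it follows that
\[
\iint|D^2V|^2=\iint(1-\chi)\Delta U=-\int_0^LU_Y(X,0)\,dX.
\]
For each $Y>0$ the periodic function $U_Y(\cdot,Y)$ has a zero, so its $L^2$ norm is at most $L$ times that of $U_{XY}(\cdot,Y)$. By the trace inequality in the strip $0<Y<1$, the last integral is bounded by $C\|D^2V\|_{L^2}$.
\end{proof}

\begin{lemma}[Semicircles Carry Stress]\label{semi}
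Let $\Omega_*$ be the region below the $2$-periodic extension of the graph $Y=\sqrt{1-X^2}$, $|X|\le1$, and let $\chi$ be the indicator function of $\{Y<0\}$. There is no function $U\in H^2_{\rm loc}(\R^2)$, $2$-periodic in $X$, such that
\begin{itemize}
\item[(i)] $U$ is biharmonic in $\Omega_*$ and vanishes outside $\Omega_*$;
\item[(ii)] $D^2U-\chi\,e_2\otimes e_2$ is square integrable over a period;
\item[(iii)] $u=\Delta U$ tends to zero at every point of the open semicircles.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $U$ exists. Map the lower half-plane onto $\Omega_*$ by $z=f(\zeta)/\pi$, normalized as in Section 2.2, with the cusps corresponding to $w=1$. The map is continuous up to the boundary. Write $A=f'=\sum_{j\ge0}A_jw^j$, where $A_0=1$.

We first identify $u$. By (ii), it is a harmonic function of $w$ in the unit disc, equal to $1$ at $w=0$. The function $e^{-if}$ is bounded and univalent in the disc, with $w$-derivative $Ae^{-if}/w$. Koebe's distortion theorem thus gives $|A|\ge c(1-|w|)$ for $|w|\ge1/2$. By (ii), $u^2(1-|w|)^2$ is therefore integrable over the disc, and the mean value property yields
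\begin{equation}\label{growth}
u(w)=o\big((1-|w|)^{-2}\big)\qquad\text{uniformly as }|w|\to1.
\end{equation}
Hence $u$ is the Poisson integral of a distribution, which by (iii) is supported at $w=1$. Such a distribution is a finite combination of derivatives of the Dirac mass. If its order is $N$, the maximum modulus of its Poisson integral grows like $(1-|w|)^{-N-1}$. So \eqref{growth} forces $N=0$, and
\begin{equation}\label{poisson}
u=\sum_{l\in\Z}r^{|l|}e^{il\xi},\qquad r=|w|=e^\eta.
\end{equation}

Now fix $k\ge1$ and let $H=(w^k-w^{k+1})/A$. As a function of $z$, $H$ is holomorphic, periodic, square integrable over a period, and exponentially decaying. For $\varepsilon>0$ the support of $U(X,Y+\varepsilon)$ lies at a positive distance from $\partial\Omega_*$. Integrating by parts gives $\iint u(X,Y+\varepsilon)\ol H=0$. Letting $\varepsilon\to0$ and changing variables, we obtain
\[
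\int_{-\infty}^0\big[\,uA(\bar w^k-\bar w^{k+1})\,\big]\,d\eta=0 .
\]
By \eqref{poisson}, $[uA\bar w^k]=\sum_jA_jr^{2\max(j,k)}$. The integrand therefore equals
\[
(r^{2k}-r^{2k+2})(A_0+\dots+A_k).
\]
It follows that $A_0+\dots+A_k=0$ for every $k\ge1$, that is, $A=1-w$. So $\partial\Omega_*$ is a cycloid of height $2/\pi$. But its height is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{griff}]
The second assertion follows from the first and from Theorems \ref{wave} and \ref{reg}. Suppose that the first fails. Then there are equilibria $(h_n,U_n)$ with $L_n\le2+1/n$ and $\max|g_n|\to1$, where $g_n=\sin\theta_n$. By \eqref{slope}, $L_n\to2$. We pass to subsequences without comment.

\emph{Step 1: the profiles approach semicircles.} After a reflection, $g_n(a_n)\to1$ for some points $a_n$. We claim that $\min g_n\to-1$. Otherwise $g_n\ge c-1$ for some $c\in(0,1)$, and then
\[
g_n(a_n+t)\ge\max\{g_n(a_n)-t,\;c-1\}\qquad\text{for }t\ge0.
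\]
With $T(g)=g/\sqrt{1-g^2}$, Fatou's lemma gives the contradiction
\[
0=\liminf\int T(g_n)\,dX\ge\int_0^2T\big(\max\{1-t,\,c-1\}\big)\,dt>0 .
\]

Choose $b_n\in(a_n,a_n+L_n)$ with $g_n(b_n)\to-1$. By \eqref{eq},
\[
0\le\int_{a_n}^{b_n}u_n^2\,dX=b_n-a_n-2+o(1)\le o(1).
\]
Translate so that $a_n=-b_n$ and $h_n(0)=1$. Then $b_n\to1$ and
\begin{equation}\label{cap}
g_n(X)=-X+o(1)\ \text{ uniformly on }[-b_n,b_n],\qquad\int_{-b_n}^{b_n}u_n^2\,dX\to0.
\end{equation}
In particular $h_n\to\sqrt{1-X^2}$ in $C^1_{\rm loc}(-1,1)$.

\emph{Step 2: the grooves.} Let $c_n\in(b_n,L_n-b_n)$ be a zero of $g_n$, so that $c_n\to1$. From \eqref{cap} and $g_n'\ge-1$ we get
\begin{equation}\label{down}
g_n\le o(1)\qquad\text{uniformly on }[0,c_n].
\end{equation}
Parametrize the part of $\Gamma_n$ over $[0,c_n]$ by the arclength $s\in[0,\ell_n]$, and let $\ell_n\to\ell\in[\pi/2,\infty]$. The abscissa $X_n(s)$ is increasing and at most $c_n$. By Step 1 it therefore tends to $\sin(\min\{s,\pi/2\})$ for $s<\ell$.

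The functions $\theta_n(s)+s$ have derivative $u_n^2$, so they are nondecreasing. By Helly's theorem $\theta_n$ has a pointwise limit $\theta_*$, which lies in $[-\pi/2,0]$ by \eqref{down}. Since $\int_0^s\cos\theta_*=\sin(\min\{s,\pi/2\})$, we have $\theta_*(s)=-\min\{s,\pi/2\}$ on $(0,\ell)$. Monotone functions with a continuous limit converge locally uniformly. Thus, on $(0,\ell)$,
\begin{equation}\label{meas}
\theta_n\to\theta_*\ \text{ locally uniformly},\qquad u_n^2\,ds\rightharpoonup\mathbf 1_{\{s>\pi/2\}}\,ds .
\end{equation}
The limit curve is a quarter circle followed, if $\ell>\pi/2$, by a vertical segment descending from $(1,0)$. It is of class $C^{1,1}$.

\emph{Step 3: the limiting stress.} Let $z_0$ be a point of the open semicircle or, if $\ell>\pi/2$, the point $(1,0)$. Let $D$ be a small disc centred at $z_0$, and set $\omega_n=D\cap\Omega_n\cap\{X<c_n\}$. By \eqref{down}, for large $n$ the disc lies above the level $h_n(c_n)$, and $D\cap\partial\omega_n$ lies on a part of $\Gamma_n$ that converges in $C^1$. So $\omega_n$ converges to a domain $\omega$ whose boundary in $D$ is of class $C^{1,1}$.

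Let $V_n$ equal $U_n$ in $\omega_n$ and zero in the rest of $D$. These functions belong to $H^2(D)$ and vanish on a fixed open set. By Lemma \ref{energy} they are bounded in $H^2(D)$. Hence $V_n\to V$ weakly in $H^2(D)$ and strongly in $H^1(D)$, where $V$ is biharmonic in $\omega$ and zero elsewhere. For $\psi\in C_c^\infty(D)$, testing the equation with $\psi V_n$ gives
\[
\iint_D\psi(\Delta V_n)^2=-\iint_D\Delta V_n\,(2\nabla\psi\cdot\nabla V_n+V_n\Delta\psi).
\]
The same identity holds for $V$, and the right side converges. Therefore $\Delta V_n\to\Delta V$ strongly in $L^2_{\rm loc}(D)$.

We use the following regularity theorem \cite{AG}. In a bounded $C^{1,1}$ domain, a weak solution of the Stokes system with zero boundary values and force in $L^p$, $2\le p<\infty$, belongs to $W^{2,p}$. If $V$ is locally in $W^{2,p}$, then $\Delta^2(\psi V)\in W^{-1,p}(\omega)$, and $\nabla^\perp(\psi V)$ solves such a system in a suitable $C^{1,1}$ subdomain of $\omega$. Taking $p=2$ and then $p=4$, we see that $V$ is locally in $W^{3,4}$ up to $D\cap\partial\omega$. In particular, $\Delta V$ is continuous up to this curve.

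Let $Z\in C_c^\infty(D;\R^2)$, and let $\mathbf n$ be the outer normal. On $D\cap\partial\omega$ the function $Z\cdot\nabla V$ vanishes and has normal derivative $(Z\cdot\mathbf n)\Delta V$. Apply Green's formula to this function and the harmonic function $\Delta V$, and integrate the term $\Delta V\,Z\cdot\nabla\Delta V$ by parts. This gives
\[
\int_{\partial\omega}(\Delta V)^2\,Z\cdot\mathbf n\,ds
=\iint_D\Big\{2\Delta V\Big(2\sum_{i,j}\partial_iZ_j\,\partial_{ij}V+\Delta Z\cdot\nabla V\Big)-(\Delta V)^2\operatorname{div}Z\Big\}.
\]
The same identity holds for $V_n$ and $\omega_n$. Its right side converges, since each term pairs a strongly convergent factor with a weakly convergent one. Comparing the left sides by means of \eqref{cap} and \eqref{meas}, we conclude that on $D\cap\partial\omega$
\begin{equation}\label{jump}
(\Delta V)^2=0\ \text{ on the circular part},\qquad(\Delta V)^2=1\ \text{ on the vertical part}.
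\end{equation}

\emph{Step 4: conclusion.} If $\ell>\pi/2$, then \eqref{jump} contradicts the continuity of $\Delta V$ at $(1,0)$. So $\ell=\pi/2$. By reflection, the same holds for the part of $\Gamma_n$ over $[c_n-L_n,0]$. The curves $\Gamma_n$ therefore converge locally uniformly to $\partial\Omega_*$, and $\min h_n\to0$.

By Lemma \ref{energy}, the functions $U_n$, extended by zero, converge weakly in $H^2_{\rm loc}(\R^2)$ to a $2$-periodic function satisfying (i) and (ii) of Lemma \ref{semi}. By Step 3 this function also satisfies (iii), which is impossible.
\end{proof}

\section{Existence theory}

We now look for even profiles. Let $\cX$ be the real Banach space of pairs $x=(q,\varphi)$, where $q\in C^{3/4}$ is real and odd, and $\varphi=\sum_{n\ge1}\varphi_nw^n\in C^{1/2}$ has real coefficients. Given $(t,x)\in\R\times\cX$, put
\[
L=e^t,\qquad\theta=\arctan q,\qquad\Phi=1+\varphi,\qquad u=\re\Phi,\qquad\mu=\frac{[\,|A|u^2]}{[\,|A|\,]},
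\]
with $A$ given by \eqref{A} and $[y]=0$. Then $A$ and $K(y,\Phi)$ have real coefficients, while $y$, $|A|$ and $u$ are even. Define $F:\R\times\cX\to\cX$ by
\begin{equation}\label{F}
F(t,x)=\Big(\theta-\frac L{2\pi}\,\partial_\xi^{-1}\big\{|A|(u^2-\mu)\big\},\ \ \Phi-\frac{1+K(y,\Phi)}{A}\Big),
\end{equation}
where $\partial_\xi^{-1}$ denotes the odd primitive.

Zeros of $F$ solve \eqref{S}. They are smooth, by the iteration at the end of the proof of Theorem \ref{reg}. By Lemma \ref{equiv}, each zero gives an equilibrium with even profile and slope $q$. This equilibrium is flat exactly when $x=0$.

\begin{theorem}[The Global Curve]\label{curve}
There is a continuous curve $\cC(\tau)=(\log L(\tau),x(\tau))$, $\tau\ge0$, of zeros of $F$ such that
\[
L(0)=\pi/2,\qquad x(\tau)=\tau(\sin\xi,\,2w)+O(\tau^2)\quad\text{as }\tau\to0,
\]
and such that all the conclusions of Theorem \ref{BT} below hold. Moreover, $\partial_xF(t,0)$ is invertible unless $L$ is a multiple of $\pi/2$.
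\end{theorem}

We use \cite[Theorems 8.3.1 and 9.1.1]{BT} for maps defined on the whole space. The alternative involving the boundary of the domain, whose statement is corrected in \cite{CSV}, then does not arise.

\begin{theorem}[Dancer, Buffoni--Toland]\label{BT}
Let $\cX$ be a real Banach space and let $F:\R\times\cX\to\cX$ be real-analytic. Assume that
\begin{itemize}
\item[$(H_1)$] $F(t,0)=0$ for all $t$;
\item[$(H_2)$] $\partial_xF$ is Fredholm of index zero at every zero of $F$;
\item[$(H_3)$] closed bounded sets of zeros of $F$ are compact;
\item[$(H_4)$] the kernel of $\partial_xF(t_0,0)$ is spanned by some $x_0\neq0$, and $\partial_t\partial_xF(t_0,0)x_0$ is not in its range.
\end{itemize}
Then the zeros near $(t_0,0)$ with $x\ne0$ are exactly the points with $\sigma\ne0$ of an analytic arc
\[
\cC_{\rm loc}(\sigma)=\big(t(\sigma),\,\sigma x_0+O(\sigma^2)\big),\qquad|\sigma|<\varepsilon,\quad t(0)=t_0.
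\]
If $t(\sigma)$ is not constant, the restriction of this arc to $\sigma\ge0$ extends to a continuous curve $\cC$ of zeros, defined on $[0,\infty)$, with the following properties.
\begin{itemize}
\item[$(C_1)$] The set of $\tau$ for which $\partial_xF(\cC(\tau))$ is not invertible has no accumulation point.
\item[$(C_2)$] Near each parameter value, $\cC$ has a real-analytic reparametrization.
\item[$(C_3)$] Either $\|\cC(\tau)\|\to\infty$ as $\tau\to\infty$, or $\cC$ is periodic with some least period $T>0$.
\item[$(C_4)$] If $\cC(\tau_1)=\cC(\tau_2)$ with $\tau_1\neq\tau_2$, and $\partial_xF$ is invertible at this point, then $\cC$ is periodic and $\tau_1-\tau_2\in T\Z$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{curve}]
Hypothesis $(H_1)$ is clear. Write $F(t,x)=(\arctan q,\varphi)-G(t,x)$. H\"older spaces are Banach algebras, $|A|=\exp\re(2iP\theta)$, and $K$ is real-bilinear and satisfies \eqref{comm}. It follows that $F$ is real-analytic. It also follows that $G$ is real-analytic, and bounded on bounded sets, as a map into $C^{3/2}\times C^{2/3}$. This space embeds compactly in $C^{3/4}\times C^{1/2}$.

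Thus $\partial_xF$ is a compact perturbation of the isomorphism $(\dot q,\dot\varphi)\mapsto(\dot q/(1+q^2),\dot\varphi)$, which proves $(H_2)$. On a bounded set of zeros, $(\theta,\varphi)$ is bounded in $C^{3/2}\times C^{2/3}$ and $|\theta|$ stays away from $\pi/2$. This proves $(H_3)$.

For $(H_4)$, let $q=\sum q_n\sin n\xi$. To first order,
\[
A=1-\sum q_nw^n,\qquad y=-\sum\frac{q_n}n\cos n\xi,\qquad K(y,\Phi)=\sum q_nw^n .
\]
Therefore
\[
\partial_xF(t,0)(q,\varphi)=\Big(\sum_{n\ge1}\Big(q_n-\frac{L}{\pi n}\varphi_n\Big)\sin n\xi,\ \ \sum_{n\ge1}(\varphi_n-2q_n)w^n\Big).
\]
This operator is injective, and hence invertible, unless $L$ is a multiple of $\pi/2$. At $L=\pi/2$ its kernel is spanned by $x_0=(\sin\xi,2w)$, and every element $(\sum c_n\sin n\xi,\sum d_nw^n)$ of its range satisfies $2c_1+d_1=0$. The vector $\partial_t\partial_xF\,x_0=(-\sin\xi,0)$ does not satisfy this relation, so $(H_4)$ holds.

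Finally, $L>\pi/2$ at the non-flat points of the local arc, by Theorem \ref{wave}. So $t(\sigma)$ is not constant, and Theorem \ref{BT} applies.
\end{proof}

\section{Nodal analysis}

It remains to show that $\cC$ does not close up before passing the Griffith wavelength. For a zero of $F$, define
\[
\cN=\max_{0\le\xi\le\pi}\theta+\min_{0\le\xi\le\pi}\theta .
\]
The sign of $\cN$ tells whether the steepest part of the half-period ascends or descends.

\begin{lemma}[Nodal Property]\label{nodal}
If a zero of $F$ is not flat and $L\le\pi$, then $\cN\ne0$.
\end{lemma}

\begin{proof}
If $\cN=0$, then $\theta$ takes both values $\pm\max|\theta|$ in $(0,\pi)$, say at $\xi_1<\xi_2$. Being odd, it takes its extreme values alternately at $-\xi_2,-\xi_1,\xi_1,\xi_2$. So it makes two full oscillations, and \eqref{lower} gives $L>\pi$.
\end{proof}

We can now prove the main result. Let $h_\tau$ be the profile corresponding to $\cC(\tau)$, and let $\delta$ be as in Theorem \ref{griff}.

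\begin{theorem}[Continuation Past the Griffith Wavelength]\label{main}
There is a $\tau^*\in(0,\infty]$ such that, for $0<\tau<\tau^*$, the profile $h_\tau$ is smooth and not flat and $\pi/2<L(\tau)<\pi$. Moreover, either
\begin{itemize}
\item[$(A_1)$] $\tau^*=\infty$, $\max|h_\tau'|\to\infty$ as $\tau\to\infty$, and $L(\tau)>2+\delta$ for all large $\tau$; or
\item[$(A_2)$] $\tau^*<\infty$ and $L(\tau^*)=\pi$.
\end{itemize}
In both cases $\cC$ contains a smooth non-flat equilibrium of minimal period $L$ for every $L\in(\pi/2,\,2+\delta]$.
\end{theorem}

\begin{proof}
Let $(0,\tau^*)$ be the largest interval of this form on which $x(\tau)\neq0$ and $L(\tau)<\pi$. On it $L(\tau)>\pi/2$, by Theorem \ref{wave}. Along the local arc we have
\begin{equation}\label{Nloc}
\cN(\cC_{\rm loc}(\sigma))=\sigma+O(\sigma^2).
\end{equation}
By continuity and Lemma \ref{nodal}, $\cN>0$ on all of $(0,\tau^*)$.

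Suppose that $\tau^*<\infty$ and $L(\tau^*)<\pi$. Then $x(\tau^*)=0$. This flat state is a limit of non-flat zeros, so $\partial_xF$ is not invertible there. By Theorem \ref{curve}, $L(\tau^*)=\pi/2$. For $\tau$ slightly less than $\tau^*$ we thus have $\cC(\tau)=\cC_{\rm loc}(\sigma(\tau))$, where $\sigma(\tau)$ is continuous and tends to $0$ as $\tau\to\tau^*$. By \eqref{Nloc}, $\sigma(\tau)>0$, and so $\cC(\tau)=\cC(\sigma(\tau))$.

By $(C_1)$, $\partial_xF$ is invertible at this point once $\sigma(\tau)$ is small. By $(C_4)$, the continuous function $\tau-\sigma(\tau)$ takes values in $T\Z$. It is therefore constant, equal to its limit $\tau^*$. But then $\sigma(\tau)=\tau-\tau^*<0$, a contradiction. Hence $(A_2)$ holds whenever $\tau^*<\infty$.

If $\tau^*=\infty$, the curve never returns to its starting point, so $\|\cC(\tau)\|\to\infty$ by $(C_3)$. Theorem \ref{reg} then forces $\max|h_\tau'|\to\infty$, and Theorem \ref{griff} gives $L(\tau)>2+\delta$ for large $\tau$. This is $(A_1)$.

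In either case, the continuous function $L(\tau)$ takes every value in $(\pi/2,2+\delta]$ on $(0,\tau^*)$. These periods are minimal, since a smaller period would be at most $L/2<\pi/2$.
\end{proof}

\section{Further questions and conjectures}

Theorems \ref{griff} and \ref{main} show that any singular limit of the branch has wavelength at least $2+\delta$. They do not show that a singular limit occurs. The computations of \cite{SM,KKM} suggest the following statements, which we have not proved.
\begin{itemize}
\item Alternative $(A_1)$ holds. It would suffice to find one period in $(2,\pi)$ for which all equilibria are flat.
\item The profiles converge to a curve with one cusp per period. The extrapolation in \cite{KKM} places it near $L=2.03$, which is consistent with our results.
\end{itemize}
It would also be useful to make Section 4 quantitative, so as to obtain an explicit $\delta$, and to determine the stability of the equilibria on $\cC$.

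\appendix
\section{The commutator estimate}

Estimate \eqref{comm} is a variant of the commutator lemma of \cite{CV}, which is also used in \cite{CSV}. We need only the supremum norm of $\Phi$ on the right side, so we give a proof.

By Jackson's theorem we can write $y=\sum_{j\ge0}y_j$, where $y_j$ is a trigonometric polynomial of degree at most $2^j$ and
\[
\|y_j\|_{L^\infty}\le C\,2^{-j(1+a)}\|y\|_{C^{1+a}}.
\]
The function $\ol\Phi$ contains only the modes $e^{il\xi}$ with $l\ge0$. Hence $P(y_j\ol\Phi)$ is the convolution of $y_j\ol\Phi$ with $\sum_{n=1}^{2^j}e^{-in\xi}$, a kernel whose $L^1$ norm is at most $C(j+1)$. Bernstein's inequality gives
\[
\|P(y_j\ol\Phi)\|_{C^{1+b}}\le C(j+1)\,2^{-j(a-b)}\,\|y\|_{C^{1+a}}\|\Phi\|_{L^\infty}.
\]
Summing over $j$ proves \eqref{comm}.

\end{document}
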